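\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Kmm}{K_L\to\mu^+\mu^-}

\title{\bf How much of $B(\Kmm)$ is left\\ for short--distance physics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The measured $\Kmm$ rate exceeds the two--photon unitarity limit by less
than $5\%$, and all short--distance bounds are extracted from this excess.
So far the limit has been used at lowest order in QED. We compute its
complete $\cO(\alpha)$ correction, with the full dependence on the muon
mass and on the measured $K_L\to\gamma\gamma^*$ form factor. For the
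photon--inclusive rate the correction is $+3.2\%$, mostly from the
$e^+e^-\gamma$ intermediate state. The limit becomes
$\Gamma(\Kmm)/\Gamma(K_L\to\gamma\gamma)\ge1.229(4)\times10^{-5}$, which
accounts for about two thirds of the excess. Taking the measured rate as
photon inclusive, and using the dispersive determination of the
long--distance amplitude, we find $B(\Kmm)_{short}<1.15\times10^{-9}$ and
$\bar\rho>-0.05$ at $90\%$ C.L., for either sign of the
$K_L\to\gamma\gamma$ amplitude. Without the correction the same inputs
give $1.55\times10^{-9}$ and $-0.25$.
\end{abstract}

\section{Introduction}

The decay $\Kmm$ has long been one of the strongest constraints on
flavour--changing neutral currents. Its amplitude contains a
short--distance term, accurately known in the Standard Model \cite{SD},
and a long--distance term due to two--photon exchange. The absorptive part
of the latter is fixed by the $K_L\to\gamma\gamma$ width and gives the
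unitarity limit \cite{unit}
\begin{equation}
R\equiv\frac{\Gamma(\Kmm)}{\Gamma(K_L\to\gamma\gamma)}\ \ge\
R_0=1.195\times10^{-5}~,
\label{eq:R0}
\end{equation}
to be compared with $R_{exp}=1.250(24)\times10^{-5}$ \cite{E871,PDG,HHR}.
Two subtractions are therefore needed to reach the short--distance term:
the absorptive part must be removed from the rate, and the long--distance
dispersive part from what remains of the amplitude.

Most of the theoretical effort has gone into the second subtraction.
D'Ambrosio, Isidori and Portol\'es \cite{DIP} constrained the
$K_L\to\gamma^*\gamma^*$ form factor with Dalitz decays and perturbative
QCD, and obtained $\bar\rho>-0.38$. A large--$N_C$ estimate was given in
\cite{GP}. Isidori and Unterdorfer \cite{IU} derived the bound
$B(\Kmm)_{short}<2.5\times10^{-9}$, which is still in use \cite{BBLS}.
The most precise determination is the dispersive one of Hoferichter, Hoid
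and Ruiz de Elvira \cite{HHR}, and a lattice calculation is being
developed \cite{lattice}.

The first subtraction is performed at lowest order in QED, also in the
latest analyses \cite{HHR,DD}. Dery et al.\ \cite{Dery} estimated the
missing correction at $1\%$ and remarked that it could be calculated.
Real--photon emission was studied in \cite{Bergstrom,DR}. The closest
calculation of virtual effects is that of Va\v{s}ko and Novotn\'y
\cite{VN} (see also \cite{Husek}), who obtained the two--loop amplitude
for a point--like two--photon vertex and applied it to $\pi^0\to e^+e^-$.
To our knowledge the virtual corrections to (\ref{eq:R0}) have not been
evaluated.

In this paper we derive them directly from the unitarity cuts, for an
arbitrary form factor. The form factor enters only in the region where it
is measured, so the corrected limit is as model independent as the
original one. The correction is three times the estimate of \cite{Dery}
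and exceeds the experimental error on $R$. It raises the limit, and thus
tightens the short--distance bounds. We do not recompute the
long--distance dispersive amplitude, which we take from \cite{HHR}.

Section 2 extends the decomposition of the branching ratio to
next--to--leading order and gives the formulae for the bounds. In
Section 3 we calculate the cuts and compare them with known limits.
Section 4 contains the numerical results.

\section{Decomposition of $B(\Kmm)$ beyond lowest order}

We neglect $CP$ violation, set $m_\mu=1$, and use the on--shell coupling
$\alpha=1/137.036$. Let
\begin{equation}
s=m_K^2~,\quad \beta=\sqrt{1-\frac4s}~,\quad
L=\ln\frac{1+\beta}{1-\beta}~,\quad y=e^{-L}~,\quad
b=\frac{1+\beta^2}{2\beta}L~,
\label{eq:kin}
\end{equation}
so that $s=22.1805$, $\beta=0.90535$, $L=3.00225$ and $b=3.0171$. At
lowest order the reduced amplitude $A$ satisfies
\begin{equation}
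R=N|A|^2~,\quad N=\frac{2\beta}{s}\Big(\frac{\alpha}{\pi}\Big)^2
=4.4046\times10^{-7}~,\quad
\im A=I_0\equiv-\frac{\pi L}{2\beta}=-5.209~.
\end{equation}

The muons are in a $^1S_0$ state. Unitarity and time reversal express
$\im A$ as a sum over on--shell states $n$ of the products
$A(K_L\to n)\,A(\mu^+\mu^-\to n)^*$. We regulate infrared divergences by
a photon mass $\lambda$. If $F$ is the physical $K_L\to\gamma\gamma$
coupling, the lowest--order amplitude is of order $\alpha F$. The
non--hadronic states that contribute at order $\alpha^2F$ are the
following.
\begin{enumerate}
\item $\gamma\gamma$, with $\gamma\gamma\to\mu^+\mu^-$ at one loop. We
denote its contribution by $I_0\,\delta_{\gamma\gamma}$.
\item $e^+e^-\gamma$ and $\mu^+\mu^-\gamma$. Here the Dalitz amplitude,
of order $eF$, multiplies a tree amplitude of order $e^3$. The
intermediate pair can annihilate ($I_0\,\delta_e$ and $I_0\,\delta_\mu$).
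A muon pair can also absorb the photon while scattering by photon
exchange ($I_0\,\delta_{ex}$).
\item $\mu^+\mu^-$, which gives $\theta\,\re A$, where $\theta$ is the
$\cO(\alpha)$ phase shift in the $^1S_0$ channel.
\end{enumerate}
Three photons cannot convert into a $^1S_0$ pair, by charge conjugation.
The $e^+e^-$ state needs two--photon exchange and is of higher order.
Hadronic states give a small term $I_0\,\delta_{had}$, discussed in
Section~\ref{sec:had}. The third contribution is absent from
$e^{-i\theta}A$, which has the same modulus as $A$:
\begin{equation}
\im\big(e^{-i\theta}A\big)=I_0\,
(1+\delta_{\gamma\gamma}+\delta_e+\delta_\mu+\delta_{ex}+\delta_{had})~.
\end{equation}

The emission of a photon with energy below $\omega\ll m_K$ multiplies the
rate by the standard factor $1+\delta_{real}$, where
\begin{equation}
\delta_{real}=\frac{\alpha}{\pi}\left\{(b-1)\ln\frac{4\omega^2}{\lambda^2}
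+\frac L\beta-\frac{1+\beta^2}{\beta}\Big[\Li(1-y)+\frac{L^2}{4}\Big]\right\}.
\label{eq:soft}
\end{equation}
The Dalitz decay and its interference with bremsstrahlung vanish at least
as $\omega^2$. By the \emph{photon--inclusive} rate we mean the rate
extrapolated to all photon energies with the inner--bremsstrahlung
spectrum \cite{Bergstrom,DR}
\begin{equation}
\frac1\Gamma\frac{d\Gamma}{dz}=\frac{\alpha}{\pi\beta}\,
\frac{(z^2+\beta^2)L_x-2z\beta_x}{1-z}~,\qquad z=\frac xs~.
\label{eq:IB}
\end{equation}
Here $x$ is the squared mass of the muon pair, and $\beta_x$, $L_x$,
$b_x$ denote the quantities (\ref{eq:kin}) with $s$ replaced by $x$.
Integrating (\ref{eq:IB}) over $z<1-2\omega/m_K$ adds
$(\alpha/\pi)[2(b-1)\ln(m_K/2\omega)+c]$ to $\delta_{real}$, with
\begin{align}
c={}&\frac{1+\beta^2}{\beta}\Big[L^2-L\ln s-\frac{\pi^2}{6}+\Li(y^2)\Big]
-2\ln(\beta^2s)\nonumber\\
&+\Big(\frac12-\frac2s+\frac3{s^2}\Big)\frac L\beta+\frac{13}4+\frac3{2s}
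\ =\ -4.990~.
\label{eq:hard}
\end{align}

In terms of the infrared--finite amplitude
$\cA=(1+\delta_{real}/2)\,e^{-i\theta}A$ we then have
\begin{equation}
R=N\big[(\re\cA)^2+(\im\cA)^2\big]\ \ge\ R_{abs}\equiv R_0\,(1+\Delta)~,
\label{eq:master}
\end{equation}
\begin{equation}
\Delta=\delta_{real}
+2\,(\delta_{\gamma\gamma}+\delta_e+\delta_\mu+\delta_{ex}+\delta_{had})~.
\label{eq:Delta}
\end{equation}
The inequality requires no information on $\re\cA$.

For the short--distance bounds we write
$|\re\cA|=|\chi_{short}+\chi_{long}|$, with the overall sign chosen so
that $\chi_{short}>0$ in the Standard Model. The inputs are
\begin{equation}
\chi_{short}^{SM}=1.80(6)~,\qquad
\chi_{long}=\begin{cases}+0.16(38)&\text{sign A}~,\\
-0.66(38)&\text{sign B}~.\end{cases}
\label{eq:inputs}
\end{equation}
They come from the analysis of \cite{HHR}; the two values of $\chi_{long}$
are listed in this convention in \cite{DD}. They correspond to the two
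possible signs of the $K_L\to\gamma\gamma$ amplitude, of which A is
favoured by the arguments of \cite{GP,IU}. A bound on $\chi_{short}$ is
converted into the usual parameters by
\begin{align}
B(\Kmm)_{short}&=N\,B(K_L\to\gamma\gamma)\,\chi_{short}^2
=2.41\times10^{-10}\,\chi_{short}^2~,\label{eq:Bshort}\\
\chi_{short}^{SM}&\simeq1.80\,(1.16-\bar\rho)~,\label{eq:rho}\\
|\re U_{ds}|&=4.2\times10^{-6}\,|\chi_{short}-\chi_{short}^{SM}|~.
\label{eq:U}
\end{align}
Equation (\ref{eq:rho}) has the slope given in \cite{IU} and is
normalized to (\ref{eq:inputs}) at $\bar\rho=0.16$. In (\ref{eq:U}),
$U_{ds}$ is a tree--level $Zds$ coupling, normalized as in \cite{DIP}.

\section{The $\gamma^*\gamma\to\mu^+\mu^-$ amplitude and $\im\cA$}

All the cuts can be obtained from the muon line of
$\gamma^*(k_1)\gamma(k_2)\to\mu^-(p_1)\mu^+(p_2)$, with $k_1^2=x$ and
$k_2^2=0$. By charge conjugation it is enough to consider the ordering in
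which $k_1$ is adjacent to the $\mu^-$. We define
\begin{equation}
q=k_1+k_2~,\quad \kappa=k_1\!\cdot k_2=\frac{s-x}{2}~,\quad a=p_1-k_1~,
\quad T=1-a^2~,\quad \tau=\frac{sT^2}{4\kappa^2}~.
\end{equation}
The angular average $\langle\dots\rangle$ is the uniform average over $T$
between $T_\pm=\kappa(1\pm\beta)$. The component of $p_1$ orthogonal to
$k_1$ and $k_2$ has square $p_\perp^2=1-sT/2\kappa+\tau$, which vanishes
at $T_\pm$.

The kaon vertex supplies the tensor
$E^{\mu\nu}\propto\varepsilon^{\mu\nu\rho\sigma}k_{1\rho}k_{2\sigma}$
and the $K_L\to\gamma\gamma^*$ form factor $f(x)$, with $f(0)=1$. We
normalize $E^{\mu\nu}\gamma_\mu\gamma_\nu=\gamma_5\Omega$, where
$\Omega=\frac12[\slashed k_1,\slashed k_2]$. For any momentum $a$,
\begin{equation}
G(a)\equiv E^{\mu\nu}\gamma_\mu(\slashed a+1)\gamma_\nu
=\gamma_5\big[\Omega-(a\cdot k_2)\slashed k_1+(a\cdot k_1)\slashed k_2\big]~.
\label{eq:G}
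\end{equation}
The spin singlet is selected by
$\cP[X]=-\mathrm{Tr}[(\slashed p_1+1)X(\slashed p_2-1)\gamma_5]/2s$.
This gives $\cP[\gamma_5\Omega]=T-\kappa$ and
$\cP[G(p_1-k_1)]=-2\kappa^2/s$. The tree amplitude is therefore
\begin{equation}
\cT_0=\frac{2\kappa^2}{sT}~,\qquad
\langle\cT_0\rangle=\frac{\kappa L}{s\beta}~.
\end{equation}

The two--body phase space is also proportional to $\kappa$. Hence a cut
through one real photon and one photon of squared mass $x$ equals
$(1-z)^2f(x)$ times the $\gamma\gamma$ cut. Since either photon can be
the virtual one, a spectral density $\rho(x)$ in the photon channel
contributes
\begin{equation}
\delta=2\int^s dx\,\rho(x)\,(1-z)^2f(x)~.
\label{eq:spectral}
\end{equation}
For the annihilation of a lepton pair, $\rho$ is the vacuum--polarization
density $\rho_\ell$. For the exchange term it is the discontinuity of
$\cT_1/x$ across the two--muon cut in $x$, where $\cT_1$ is the one--loop
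correction to the muon line:
\begin{equation}
\rho_\ell=\frac{\alpha}{3\pi x}\Big(1+\frac{2m_\ell^2}{x}\Big)
\sqrt{1-\frac{4m_\ell^2}{x}}~,\qquad
\rho_{ex}=-\frac{\mathrm{Im}_x\langle\cT_1\rangle}{\pi x\,\langle\cT_0\rangle}~.
\label{eq:rhos}
\end{equation}
Finally, $\delta_{\gamma\gamma}=\re\langle\cT_1\rangle/\langle\cT_0\rangle$
at $x=0$. We first reduce $\cT_1$ to scalar integrals and then evaluate
each cut.

\subsection{The muon line at one loop}

We use the Feynman gauge, on--shell renormalization in $4-2\epsilon$
dimensions, and the measure $[dl]=d^4l/i\pi^2$. The ultraviolet poles are
proportional to the tree amplitude and cancel, so the contraction with
$E^{\mu\nu}$ can be done in four dimensions. We write
\begin{equation}
\cT_1=\frac{\alpha}{4\pi}\big[\cL+\cT_0\,(V+V'+S+Z)\big]~.
\label{eq:T1}
\end{equation}
Here $\cL$ is the ladder diagram, $V$ and $V'$ are the corrections to the
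vertices of $k_1$ and $k_2$, $S$ is the self--energy of the internal
muon, and $Z=-1/\epsilon-4-2\ln\lambda^2$ renormalizes the external
legs. Only $\cL$ and $V$ have a cut in $x$. At $x=0$ one has $V'=V$. We
shall need
\begin{equation}
h=\frac{\ln T}{T-1}~,\qquad g=\frac{1-h}{T-1}~,\qquad
\phi=\int_0^T\!h\,dT=\frac{\pi^2}{6}-\Li(1-T)~.
\end{equation}
The muon--photon bubble is $1/\epsilon+2-Th$ at momentum $a$, and
$1/\epsilon+2$ on shell.

\paragraph{Ladder.}
Let $l_1=p_1+l$, $l_2=p_2-l$, $D_i=l_i^2-1$ and $D_a=(a+l)^2-1$, so that
$\cL=\int[dl]\,n_L/[(l^2-\lambda^2)D_1D_aD_2]$. Using
$\gamma_\rho(\slashed p_2-1)\gamma_5(\slashed p_1+1)\gamma^\rho
=2\gamma_5(s-\slashed q)$, the projected numerator is
\begin{equation}
n_L=-\frac1s\,\mathrm{Tr}\big[\gamma_5G(a+l)\,
(1-\slashed l_2)(s+\slashed q)(1-\slashed l_1)\big]~.
\end{equation}
Since $q=l_1+l_2$, the last three factors equal
$(s-2)(1-\slashed l_2)(1-\slashed l_1)-D_2(1-\slashed l_1)-D_1(1-\slashed l_2)$.
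By (\ref{eq:G}), the trace of $\gamma_5G(a+l)$ with
$(1-\slashed l_2)(1-\slashed l_1)$ is $-4\kappa^2$, independently of $l$.
In the other two terms we use $2(a+l)\cdot k_1=D_1-D_a-x$ and
$2(a+l)\cdot k_2=D_a-D_2$. The result is
\begin{equation}
n_L=\frac2s\Big\{2(s-2)\kappa^2+\kappa\big[D_a(D_1+D_2)-2D_1D_2\big]
+xD_2(\kappa+D_a-D_2)\Big\}~.
\label{eq:nL}
\end{equation}

\paragraph{Vertex.}
Assign Feynman parameters $u_0,u_1,u_2$ to $l^2,D_1,D_a$, and let
$M^2=(1-u_0)^2+u_0u_2T-u_1u_2x$. To the right of $\bar u(p_1)$, and up to
terms in $k_{1\mu}$, the vertex correction is $\alpha/4\pi$ times
$\int du_1du_2\,[2\gamma_\mu(1/\epsilon-2-\ln M^2)-n_\mu/M^2]$, with
\begin{align}
n_\mu={}&2\gamma_\mu\big[u_0^2-1-u_0(1-u_2)(x+T)-u_2(1-u_2)x\big]\nonumber\\
&+4u_0(2-u_0)\,p_{1\mu}-2u_0\,\gamma_\mu\slashed k_1
+4u_0(1-u_2)\,p_{1\mu}\slashed k_1~.
\end{align}
For transverse $\nu$ one has
$(\slashed a+1)\gamma_\nu v(p_2)=(\slashed k_2\gamma_\nu+2p_{\perp\nu})v(p_2)$,
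and $E^{\mu\nu}p_{\perp\mu}\gamma_\nu=-\frac12\gamma_5\Omega\,\slashed p_\perp$.
Relative to the tree amplitude, the four structures then project as
\begin{equation}
\gamma_\mu\to1~,\qquad p_{1\mu}\to\tfrac12p_\perp^2~,\qquad
\gamma_\mu\slashed k_1\to-1-\tau~,\qquad p_{1\mu}\slashed k_1\to0~,
\end{equation}
so that
$n_\mu\to2M^2-4+u_0[6-2(x+T)+4p_\perp^2+2\tau]-2u_0^2p_\perp^2$.
Define $J_n=-\int du_1du_2\,u_0^n/M^2$. The Passarino--Veltman reduction
\cite{PV} of the logarithmic term reads
\begin{equation}
-2\!\int\! du_1du_2\ln M^2=3-\frac{Th}{2}+\Big(2-\frac x2\Big)J_0
+\frac{x+T-4}{2}\,J_1~,
\end{equation}
and we obtain
\begin{equation}
V=\frac1\epsilon-\frac{Th}2-\Big(2+\frac x2\Big)J_0
+\Big[4-\frac32(x+T)+4p_\perp^2+2\tau\Big]J_1-2p_\perp^2J_2~.
\label{eq:V}
\end{equation}
The substitution $u_2=(1-u_0)\xi$, $u_0=v/(T+v)$ gives
\begin{equation}
J_n=-\int_0^1\!d\xi\int_0^\infty\!dv\,
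\frac{v^n}{(T+v)^{n+1}\,[1-\xi(1-\xi)x+v\xi]}~.
\end{equation}
The three integrals are thus generated by the single function
$\Phi=TJ_0$. With primes denoting $\partial/\partial T$,
\begin{equation}
J_1=\Phi'~,\qquad J_2=\Phi'+\tfrac12T\Phi''~.
\label{eq:Phi}
\end{equation}

\subsection{The $\gamma\gamma$ cut}

At $x=0$ we have $\tau=T^2/s$, $\Phi=-\phi$, $J_1=-h$ and
$J_2=-(h+g)/2$. After mass renormalization, the self--energy inserted
between two muon propagators is $\alpha/4\pi$ times
$\Sigma_1(\slashed a-1)+T(g-3h)$, with
$\Sigma_1=-1/\epsilon-1+(T-1)h+g$. Together with (\ref{eq:nL}) and
(\ref{eq:V}) this yields
\begin{align}
V&=1/\epsilon+2\phi/T+(T-4-2\tau)h+p_\perp^2(g-3h)~,\nonumber\\
S&=\Sigma_1+(T-2-2\tau)(g-3h)~,\\
\cL/\cT_0&=2(s-2)\,TD_0+4\tau h~,\nonumber
\end{align}
where $D_0$ is the scalar box. All the terms in $\tau$ cancel in the sum:
\begin{equation}
\frac{\cT_1}{\cT_0}=\frac{\alpha}{4\pi}\Big[2(s-2)\,TD_0-6-2\ln\lambda^2
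+\frac{4\phi}{T}+(6T-8)h\Big]~.
\end{equation}
The box is a special case of the infrared--divergent integral of
\cite{BD},
\begin{equation}
TD_0=\frac1{s\beta}\Big[2(i\pi-L)\ln\frac{\beta T}{\lambda}
+\frac{\pi^2}2+2\Li(y)-2\Li(-y)\Big]~.
\end{equation}

It remains to integrate with the weight $dT/(LT)$ between
$T_\pm=1+y^{\mp1}$. Since $T_+T_-=s$, the mean of $\ln T$ is
$\frac12\ln s$. For the last two terms we use $h/T=h-(\ln T)/T$,
$1/T_\pm=(1\mp\beta)/2$ and $\phi(T_+)+\phi(T_-)=(\pi^2+L^2)/2$:
\begin{equation}
\int\frac{dT}{T}\Big[\frac{4\phi}{T}+(6T-8)h\Big]
=\Big[2\phi-\frac{4\phi}{T}\Big]_{T_-}^{T_+}+2L\ln s
=\beta(\pi^2+L^2)+2L\ln s~.
\end{equation}
We arrive at
\begin{align}
\delta_{\gamma\gamma}=\frac{\alpha}{4\pi}\bigg\{&-2(b-1)\ln\frac{s}{\lambda^2}
+\beta\Big(L+\frac{\pi^2}{L}\Big)-6\nonumber\\
&+\frac{1+\beta^2}{\beta}\Big[\frac{\pi^2}{2}+2\Li(y)-2\Li(-y)-2L\ln\beta\Big]\bigg\}~.
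\label{eq:dgg}
\end{align}
The photon mass cancels against (\ref{eq:soft}), leaving
\begin{equation}
\delta_{real}+2\delta_{\gamma\gamma}=\frac\alpha\pi\times
\begin{cases}4.034\,\ln(2\omega/m_K)+1.496&E_\gamma<\omega~,\\
-3.494&\text{photon inclusive}~.\end{cases}
\label{eq:dggnum}
\end{equation}

\subsection{The $\ell^+\ell^-\gamma$ cuts}

For the electron pair, (\ref{eq:spectral}) and (\ref{eq:rhos}) give, up
to terms of order $m_e^2/m_K^2$,
\begin{equation}
\delta_e=\frac{2\alpha}{3\pi}\left[\ln\frac{m_K^2}{m_e^2}-\frac{19}{6}
+\int_0^1\frac{dz}{z}(1-z)^2(f-1)\right].
\label{eq:de}
\end{equation}
This is the largest correction, and its origin is simple. A Dalitz pair
of small mass is absorbed by the muon line like a real photon, but
$K_L\to e^+e^-\gamma$ is not counted in the width that normalizes $R$.
Thus $\delta_e$ is close to
$B(K_L\to e^+e^-\gamma)/B(K_L\to\gamma\gamma)\simeq1.7\%$, and it enters
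the rate twice.

For the exchange term we cut $D_1$ and $D_a$. This replaces
$\int[dl]/(D_1D_a)$ by $\pi\beta_x$ times the average over the direction
of $l_1$ in the rest frame of $k_1$. The other denominators do not vanish
for $x<s$, so we can set $\lambda=0$. Only one angular integral is
needed. If $p_1$ and $l_1$ have rapidities $\psi_1>|\psi_2|$ in some
frame, the average over their relative direction is
\begin{equation}
\overline{(l_1-p_1)^{-2}}=-\frac{Q(\psi_1,\psi_2)}{2\sinh\psi_1\sinh\psi_2}~,
\qquad
Q(\psi_1,\psi_2)=\ln\frac{\sinh\frac12(\psi_1+\psi_2)}{\sinh\frac12(\psi_1-\psi_2)}~.
\label{eq:Q}
\end{equation}
We introduce $\eta=-\frac12\ln z$ and
\begin{equation}
Y=\ln\frac{\beta+\beta_x}{\beta-\beta_x}~,\qquad
W=\int_{-\eta}^{\eta}\!dv\,Q\Big(\frac L2+v,\frac{L_x}2\Big)
=\int_{-\eta}^{\eta}\!dv\,Q\Big(\frac L2,\frac{L_x}2+v\Big)~.
\end{equation}
The two forms of $W$ are related by $v\to-v$ in the denominator of $Q$.
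Explicitly,
\begin{equation}
W=\eta L_x+\Li\Big(\frac{1-\beta}{1+\beta_x}\Big)
+\Li\Big(\frac{1+\beta_x}{1+\beta}\Big)
-\Li\Big(\frac{1-\beta_x}{1+\beta}\Big)
-\Li\Big(\frac{1-\beta}{1-\beta_x}\Big)~.
\end{equation}
We write the vertex and ladder contributions as
$\mathrm{Im}_x\langle\cT_1\rangle/\langle\cT_0\rangle=\alpha(H_V+H_L)/4L$.

\paragraph{Vertex.}
Here $\pi H_V=\int(dT/T)\,\im V$. We insert (\ref{eq:Phi}) in
(\ref{eq:V}) and integrate by parts. The coefficient of $\Phi''$ is
$-p_\perp^2$, which vanishes at the end points, and we find
\begin{equation}
\pi H_V=\im\left\{(4-2x)\!\int\!\frac{\Phi\,dT}{T^2}
-\frac{3s}{2\kappa^2}\!\int\!\Phi\,dT
+\frac32\Big[\Big(\frac{sT}{\kappa}-x-T\Big)J_0\Big]_{T_-}^{T_+}\right\}.
\label{eq:HV0}
\end{equation}
In the rest frame of $k_1$ the rapidity of $l_1$ is $L_x/2$. That of
$p_1$ is given by $x+T=2\sqrt x\cosh\psi$ and runs between
$L/2\pm\eta$. With $\Lambda=2\sqrt x\sinh\psi$ and $Q=Q(\psi,L_x/2)$,
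\begin{equation}
\im J_0=-\frac{2\pi Q}{\Lambda}~,\qquad \frac{dT}{d\psi}=\Lambda~,\qquad
\frac{d\Lambda}{d\psi}=x+T~,\qquad \frac{dQ}{d\psi}=-\frac{x\beta_x}{T}~.
\end{equation}
At the end points $Q_\pm=Y\mp L_x/2$,
$\Lambda_\pm=\frac12[\beta(s+x)\pm(s-x)]$ and
$sT_\pm/\kappa-x-T_\pm=\pm\Lambda_\pm$. The first integral in
(\ref{eq:HV0}) is then proportional to $\int Q\,dQ$, and the second is
done by parts:
\begin{equation}
H_V=(4b_x-6)Y+\frac{3s}{\kappa^2}
\Big[(s-x)Y-\frac{s+x}{2}\beta L_x+x\beta_xL-xW\Big]~.
\label{eq:HV}
\end{equation}

\paragraph{Ladder.}
On the cut, (\ref{eq:nL}) depends only on $D_2$, which is uniformly
distributed between $\kappa(1\pm\beta_x)$. We average first over the
direction of $p_1$ in the kaon rest frame. There $p_1$ has rapidity
$L/2$, and $D_2=s-2\sqrt s\cosh\psi$, where the signed rapidity $\psi$ of
$l_1$ runs between $L_x/2\pm\eta$. Now $Q=Q(L/2,\psi)$ obeys
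$dQ/d\psi=s\beta/D_2$. At the end points $Q_\pm=Y\pm L/2$ and
$2\sqrt s\sinh\psi_\pm=\frac12[\beta_x(s+x)\pm(s-x)]$. The same two steps
give
\begin{align}
H_L&=-\int d\psi\,Q\,\Big[\frac{4(s-2)}{D_2}+\frac{2x(\kappa-D_2)}{\kappa^2}\Big]
\nonumber\\
&=-4bY-\frac{2x}{\kappa^2}
\Big[(s-x)Y-s\beta L_x+\frac{s+x}{2}(\beta_xL-W)\Big]~.
\label{eq:HL}
\end{align}

Adding (\ref{eq:HV}) and (\ref{eq:HL}), and setting
$H=(1-z)^2(H_V+H_L)$, we obtain
\begin{equation}
\delta_{ex}=-\frac{\alpha}{2\pi L}\int_{4/s}^1\frac{dz}{z}\,f\,H~,
\label{eq:dex}
\end{equation}
\begin{equation}
H=4(1-z)^2(b_x-b)Y+2(3-z)\big[(1-z)Y-\beta L_x\big]+4z(2-z)(\beta_xL-W)~.
\label{eq:H}
\end{equation}
This completes the $\cO(\alpha)$ correction to the unitarity limit.

\subsection{Comparison with known limits}

Besides the cancellation of the ultraviolet and infrared divergences, two
published results test the calculation at opposite ends of the mass range.

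At threshold, $\gamma\gamma\to\mu^+\mu^-$ is the time reverse of
parapositronium decay. For $\beta\to0$ one has
$2\Li(y)-2\Li(-y)\simeq\pi^2/2+4\beta(\ln\beta-1)$, and (\ref{eq:dgg})
becomes
\begin{equation}
2\delta_{\gamma\gamma}\to\frac{\pi\alpha}{2\beta}
-\frac\alpha\pi\Big(5-\frac{\pi^2}{4}\Big)~.
\end{equation}
These are the Coulomb term and the correction of Harris and Brown
\cite{HB}.

For $s\to\infty$, Liu and Penin \cite{LP} derived the double logarithms
of the fermion amplitude induced by a local two--gauge--boson vertex.
Their vertex is scalar, but the logarithms come from soft--fermion
exchange and do not depend on its parity. In QED their result is the
lowest--order amplitude, proportional to $\ln^2(-s)$, times the Sudakov
factor, times $1+(\alpha/24\pi)\ln^2(-s)+\dots$. The last factor changes
the imaginary part by the fraction $\alpha L^2/12\pi$. The modulus of the
Sudakov factor is $1+(\alpha/4\pi)(2L\ln\lambda^2-L^2)$. We must
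therefore have
\begin{equation}
\delta_{\gamma\gamma}+\delta_{ex}\to
\frac{\alpha}{4\pi}\Big(2L\ln\lambda^2-\frac23L^2\Big)\qquad(f=1)~.
\label{eq:DL}
\end{equation}
Indeed, (\ref{eq:dgg}) tends to $(\alpha/4\pi)(2L\ln\lambda^2-2L^2)$. For
$1\ll x\ll s$ we have $H\to4L_x(L_x-L)$, so that
$\delta_{ex}\to(\alpha/4\pi)\frac43L^2$, and (\ref{eq:DL}) follows. This
tests the sign and normalization of the three--particle cut.

\subsection{Hadronic cuts}
\label{sec:had}

The $3\pi$ cut is several orders of magnitude below the $\gamma\gamma$
one \cite{AFT}, and we neglect it. The $\pi^+\pi^-\gamma$ cut is included
in \cite{HHR}, where it changes $\im A$ from $-5.21$ to $-5.20$. Allowing
for the rounding, we use
\begin{equation}
\delta_{had}=(-0.17\pm0.10)\%~.
\label{eq:had}
\end{equation}

Its size can be confirmed from data. This cut has the form
(\ref{eq:spectral}), with
$\rho=\alpha\beta_\pi^3|F_\pi^V|^2/(12\pi x)$, where $\beta_\pi$ is the
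pion velocity and $F_\pi^V$ the pion form factor. The function $f$ is
replaced by $\re f_{\pi\pi}$, where $f_{\pi\pi}$ is the magnetic
$K_L\to\pi^+\pi^-\gamma$ amplitude divided by the amplitude for
$K_L\to\gamma\gamma^*\to\gamma\pi^+\pi^-$ at $f=1$. The corresponding
width, in units of $\Gamma(K_L\to\gamma\gamma)$, is
$2\int dx\,\rho\,(1-z)^3|f_{\pi\pi}|^2$. The Cauchy--Schwarz inequality
then gives
\begin{equation}
\delta_{had}^2\le\frac{B(K_L\to\pi^+\pi^-\gamma)_{DE}}{B(K_L\to\gamma\gamma)}\;
\frac{\alpha}{6\pi}\int\frac{dz}{z}(1-z)\,\beta_\pi^3\,|F_\pi^V|^2~.
\end{equation}
The ratio of the direct--emission and two--photon branching fractions is
$0.052$ \cite{PDG}. The integral is $0.095$ for $F_\pi^V=1$, and
$|F_\pi^V|^2\lesssim3.5$ below the kaon mass. Hence
$|\delta_{had}|\lesssim0.26\%$, in agreement with (\ref{eq:had}).

\section{Numerical results}

The Dalitz spectra are described by the form of \cite{DIP},
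$f=1+\alpha_{DIP}\,z/(z-m_\rho^2/m_K^2)$, with $\alpha_{DIP}=-1.69(8)$
\cite{PDG} and $m_\rho^2/m_K^2=2.426$. The integral in (\ref{eq:de}) is
then $0.261$, and $\delta_e=7.24\,\alpha/\pi$.

For the muon cuts we use $dz/z=\beta_x\,dL_x$. The integrands vanish at
both ends, and Table~\ref{tab:nodes} gives the ingredients at five
equally spaced interior points. The trapezoidal and Simpson rules agree
to about $1\%$, and give $\delta_\mu=0.36\,\alpha/\pi$ and
$\delta_{ex}=1.05\,\alpha/\pi$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$L_x/L$ & $1/6$ & $2/6$ & $3/6$ & $4/6$ & $5/6$\\ \hline
$z$       & 0.1919 & 0.2294 & 0.3025 & 0.4299 & 0.6441\\
$\beta_x$ & 0.2451 & 0.4624 & 0.6355 & 0.7619 & 0.8485\\
$Y$       & 0.5553 & 1.1275 & 1.7422 & 2.4530 & 3.4300\\
$W$       & 0.7283 & 1.3243 & 1.6755 & 1.6898 & 1.2634\\
$-H$      & 2.820  & 4.665  & 4.906  & 3.514  & 1.271\\
$f$       & 1.145  & 1.177  & 1.241  & 1.364  & 1.611
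\end{tabular}
\caption{Ingredients of the $\mu^+\mu^-\gamma$ cuts.}
\label{tab:nodes}
\end{table}

For the photon--inclusive rate, (\ref{eq:Delta}) becomes
\begin{equation}
\Delta=\big(
\underbrace{-0.81}_{\gamma\gamma,\ \rm real}
+\underbrace{3.36}_{2\delta_e}
+\underbrace{0.17}_{2\delta_\mu}
+\underbrace{0.49}_{2\delta_{ex}}
\underbrace{{}-0.34}_{2\delta_{had}}\big)\%=(2.9\pm0.3)\%~.
\end{equation}
The first four terms form the QED correction, $+3.2\%$. With a cut on the
photon energy one has instead $\Delta=[4.0+0.94\ln(2\omega/m_K)]\%$. The
error combines $0.2\%$ from (\ref{eq:had}) with an allowance of $0.2\%$
for higher orders, about twice $(2\delta_e)^2$. The whole effect of
$f\ne1$ is only $0.23\%$, so the uncertainty on the form factor is
irrelevant. Our main result is
\begin{equation}
\boxed{\;R_{abs}=1.229(4)\times10^{-5}\;}
\end{equation}
or $(\im\cA)^2=27.91(8)$. With
$B(K_L\to\gamma\gamma)=5.47(4)\times10^{-4}$, the lower limit on
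$B(\Kmm)$ moves from $6.54\times10^{-9}$ to $6.72(5)\times10^{-9}$.

We take $R_{exp}$ to be photon inclusive. From $R_{exp}/N=28.38(54)$ we
then find
\begin{equation}
(\re\cA)^2_{exp}=0.47\pm0.55~,
\label{eq:disp}
\end{equation}
in place of $1.34\pm0.55$ for the absorptive part of \cite{HHR}. The
dispersive branching ratio drops from $(3.2\pm1.3)\times10^{-10}$ to
$(1.1\pm1.3)\times10^{-10}$.

We have not established how radiation was treated in the acceptance of
the measurements \cite{E871}, which are normalized to
$K_L\to\pi^+\pi^-$. If it was omitted in both channels, the inclusive
ratio exceeds $R_{exp}$ by the fraction
$(2\alpha/\pi)(b-b_\pi)\ln(m_K/2\omega)$, to logarithmic accuracy. Here
$b_\pi=2.40$ is the analogue of $b$ for pions. This is about $1\%$ for an
effective cut of $5$--$10$~MeV, and we give the results for that case as
well.

The $\cO(\alpha)$ correction to $\re\cA$ depends on the doubly virtual
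form factor and is not calculated here. We allow for it by adding $0.10$
in quadrature to the error $\sigma$ of $\chi_{long}$. This is an
estimate; for comparison, the full QED shift of $\im\cA$ is $0.08$.
Treating all errors as Gaussian and profiling over $r=|\re\cA|$, the
$90\%$ C.L.\ region is $|\chi_{short}+\chi_{long}|<d$, where
$\chi_{long}$ takes its central value and
\begin{equation}
d=\max_r\left\{r+\sigma\,
\sqrt{2.71-\big[r^2-(\re\cA)^2_{exp}\big]^2/0.55^2}\right\}.
\end{equation}
The results are in Table~\ref{tab:bounds}. The bounds of \cite{DIP,IU}
rest on older inputs and different statistical treatments, so the gain
due to the present calculation should be read from the first two rows.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|cccccc}
 & $(\re\cA)^2_{exp}$ & $d$ & $10^9B_{short}$ & $\bar\rho$ &
 $10^5|\re U_{ds}|$ & SM pull (A, B)\\ \hline
Lowest order in QED & 1.34 & 1.88 & $<1.55$ & $>-0.25$ & $<1.61$ & $1.8\sigma$, $0.0\sigma$\\
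This work           & 0.47 & 1.52 & $<1.15$ & $>-0.05$ & $<1.46$ & $2.5\sigma$, $0.9\sigma$\\
Same, $R_{exp}+1\%$ & 0.75 & 1.66 & $<1.30$ & $>-0.13$ & $<1.52$ & $2.3\sigma$, $0.6\sigma$
\end{tabular}
\caption{Short--distance bounds at $90\%$ C.L., valid for either sign of
the $K_L\to\gamma\gamma$ amplitude. The first row uses the amplitude of
\cite{HHR} unchanged, with $\sigma=0.38$.}
\label{tab:bounds}
\end{table}

\begin{enumerate}
\item \underline{Bound on the short--distance rate.}
The allowed ranges are $-1.68<\chi_{short}<1.36$ for sign A and
$-0.86<\chi_{short}<2.18$ for sign B. By (\ref{eq:Bshort}),
\begin{equation}
B(\Kmm)_{short}<1.15\times10^{-9}\qquad(90\%~\text{C.L.})~.
\end{equation}
For sign A alone the limit is $0.68\times10^{-9}$.

\item \underline{Bounds on $\bar\rho$ and $|\re U_{ds}|$.}
From (\ref{eq:rho}) and (\ref{eq:U}), with the other parameters at their
central values,
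\begin{equation}
\bar\rho>-0.05~,\qquad |\re U_{ds}|<1.5\times10^{-5}\qquad(90\%~\text{C.L.})~.
\end{equation}
The limits found in \cite{DIP} were $-0.38$ and $2.4\times10^{-5}$.

\item \underline{Standard Model prediction.}
For sign A, the value $7.44^{+0.41}_{-0.34}\times10^{-9}$ of \cite{HHR}
becomes $B(\Kmm)=7.65^{+0.42}_{-0.34}\times10^{-9}$. Its distance from
the data, measured by the profile likelihood, grows from $1.8\sigma$ to
$2.5\sigma$. For sign B we find $7.04^{+0.26}_{-0.19}\times10^{-9}$, which
agrees with experiment.

\item \underline{The $K_L$--$K_S$ interference phase.}
The phase in the time--dependent $K\to\mu^+\mu^-$ rate obeys
$\cos^2\varphi_0=R_{abs}/R_{exp}$ \cite{Dery}. We obtain
$0.983\pm0.019_{exp}\pm0.003_{th}$, in place of
$0.96\pm0.02_{exp}\pm0.02_{th}$.
\end{enumerate}

The absorptive part is now known about six times more precisely than
$R_{exp}$. A new measurement of $R$ with a stated photon--energy cut would
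therefore improve (\ref{eq:disp}) directly, and would remove the
ambiguity between the last two rows of Table~\ref{tab:bounds}. The
short--distance bounds, unlike $R_{abs}$, also rely on the uncertainty
assigned to $\chi_{long}$ in \cite{HHR}, which lattice QCD can test. The
tension found for sign A is not large enough to indicate new physics, but
it adds to the interest of measuring this sign with tagged
$K\to\mu^+\mu^-$ decays \cite{tagged}.

\end{document}
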